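\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ab}{\overline A}
\newcommand{\Db}{\overline D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lexc}{\leq_{\mathrm{exc}}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Truncation Level One in Semi-Abelian Varieties]
{A Short Proof of the Second Main Theorem with Truncation Level One for
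Maps from $\mathbb C^p$ into Semi-Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}: 32H30, 32A22, 12H05.}

\begin{abstract}
Let $D$ be a reduced effective divisor on a semi-abelian variety $A$. We give a
short proof of Z.~Wang's theorem that, on a suitable equivariant
compactification of $A$, every Zariski-dense holomorphic map $f:\CC^p\to A$
satisfies
\[
T_f(r,\Db)\lexc N_f^{[1]}(r,D)+\eps T_f(r,\Db)
\]
for all $\eps>0$. Jet spaces are replaced by linear algebra over the field of
small functions. The proof assumes neither the case $p=1$ nor the theorem with
finite truncation.
\end{abstract}

\maketitle

\section{Introduction}

Noguchi, Winkelmann and Yamanoi \cite{NWY2002} proved a Second Main Theorem for
entire curves in semi-abelian varieties in which the counting function is
truncated at a finite level. The level was brought down to one by Yamanoi
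\cite{Y04} for abelian varieties, and by the three authors \cite{NWY2008} in
general. Z.~Wang has carried both results over to maps from $\CC^p$.

Throughout, $A$ is a complex semi-abelian variety, $D$ is a reduced effective
algebraic divisor on $A$, and $\Db$ is the closure of $D$ in the
compactification under consideration. The sign $\lexc$ marks an inequality that
may fail on a set of radii of finite Lebesgue measure. Other notation from
Nevanlinna theory is standard; see \cite{NWbook}. In this setting the two
results read as follows.

\begin{theoremA}[\cite{WangCp}]\label{thm:A}
There is an equivariant compactification $\Ab$ of $A$ on which every holomorphic
map $f:\CC^p\to A$ with Zariski-dense image satisfies
\[
T_f(r,\Db)\lexc N_f^{[\rho]}(r,D)+o\bigl(T_f(r,\Db)\bigr)
\]
for some integer $\rho=\rho(f,D)$.
\end{theoremA}

\begin{theorem}[Main Theorem; {\cite[Theorem 1.1]{Wang}}]\label{thm:main}
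There is a smooth equivariant compactification $\Ab$ of $A$, depending only on
$D$, with the following property. For every holomorphic map $f:\CC^p\to A$ with
Zariski-dense image and every $\eps>0$,
\[
T_f(r,\Db)\lexc N_f^{[1]}(r,D)+\eps T_f(r,\Db).
\]
One can choose $\Ab$ to dominate any prescribed equivariant compactification.
\end{theorem}

Our aim is to prove Theorem~\ref{thm:main} directly from the First Main Theorem
and the lemma on the logarithmic derivative. Theorem~\ref{thm:A} is recovered
along the way.

The proofs in \cite{NWY2008} and \cite{Wang} start from the theorem with finite
truncation and follow the plan of \cite{Y04}, which has two parts.
\begin{enumerate}[label=(\roman*)]
\item Up to a negligible set, the multiple zeros of $f^*D$ come from a locus of
codimension at least two.
\item Such a locus is met rarely (the \emph{GCD estimate}). This is shown with an
auxiliary section of degree $d$ whose order of contact with $f$ along the locus
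is much larger than $d$.
\end{enumerate}
They carry out the plan on the Zariski closures of the jet lifts of $f$. One must
show that the quotients of these closures by their stabilizers carry small
characteristic, split $A$ by a base change, construct a nonreduced contact
scheme, and control direct images in families. For $p>1$, two kinds of jets are
used.

We keep the plan and dispense with all these constructions. Let $K$ be the field
of meromorphic functions that are small with respect to $f$. Differentiation
along $f$ defines derivations $\delta_1,\dots,\delta_p$ on $\Ab_K$, and we work on
a single projective variety, the Zariski closure $X$ of $f$ over $K$. The key
fact is that a subscheme preserved by the $\delta_i$ is the translate by $f$ of a
constant subscheme, and so cannot lie in $\Db$ (Lemma~\ref{lem:translate}). This
one fact gives both the finite truncation (Proposition~\ref{prop:finite}) and
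part~(i) (Proposition~\ref{prop:tangency}). The auxiliary section in part~(ii)
comes from counting linear conditions over $K$ (Lemma~\ref{lem:aux}).

The ingredients have the following origins. The comparison of $d^b$ unknowns
with $O(l\,d^{b-2})$ conditions in Lemma~\ref{lem:aux} is Yamanoi's \cite{Y04}.
Proposition~\ref{prop:finite} recasts the jet argument of \cite{NWY2002} and
Siu--Yeung \cite{SY} in terms of a differential ideal; over function fields,
Buium \cite{Buium} had used differential algebra to bound multiplicities. For
tori and $p=1$, the field $K$ and the derivation appear in Guo--Sun--Wang
\cite{GSW}, in the spirit of Corvaja--Zannier \cite{CZ}. They obtain truncation
level one from the GCD theorem of Levin--Wang \cite{LW}, under an independence
hypothesis that forces $X=\Ab_K$. Lemma~\ref{lem:translate}(i) is a classical
argument of differential Galois theory (see \cite{Kolchin} and
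\cite[Chapter~1]{vdPS}), and Step~2 of Proposition~\ref{prop:tangency} is the
argument for transversality of a general translate \cite{Kleiman}. Our
contribution is to combine these on $X$, where they apply to every $A$, $p$
and $f$ at once.

\section{Invariant Subschemes and Smallness}\label{sec:small}

Until the final proof in Section~\ref{sec:main}, we assume:
\begin{equation}\label{eq:standing}
\begin{gathered}
\text{$\dim A\geq1$, $\Ab$ is a smooth projective equivariant compactification of $A$,}\\
\text{and $\Db$ contains no $A$-orbit.}
\end{gathered}
\end{equation}
The boundary $\partial A=\Ab\setminus A$ has simple normal crossings, and the
invariant $1$-forms of $A$ have at most logarithmic poles along it
\cite[Chapter~5]{NWbook}. Fix a holomorphic map $f:\CC^p\to A$ with
Zariski-dense image and an ample line bundle $H$ on $\Ab$, and put
$T(r)=T_f(r,H)$. The symbol $S(r)$ stands for any function that is $o(T(r))$ as
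$r\to\infty$ outside a set of finite measure.

Let $\cM$ be the field of meromorphic functions on $\CC^p$, and let
$\partial_i=\partial/\partial z_i$. We write $\nu_E$ for the order along a prime
divisor $E\subset\CC^p$, with $\nu_E(0)=\infty$, and $N(r,\Delta)$ for the
counting function of a divisor $\Delta$, integrated from radius $1$. We use
three classical facts; see \cite[Chapters~2 and~3]{NWbook}.

\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} \emph{First Main Theorem.} If $L$ is a hermitian line bundle on
$\Ab$ and $u\not\equiv0$ is a meromorphic section of $f^*L$, then
\[
N(r,\dv u)=T_f(r,L)+\int_{\|z\|=r}\log\|u\|\,\sigma_p+O(1),
\]
where $\sigma_p$ is the invariant probability measure on the sphere. As $f$ is
Zariski dense, it follows that $T(r,\varphi\circ f)=O(T(r))$ for
$\varphi\in\CC(A)$, and that $T(r)=O(T_f(r,L))$ if $L$ is big.

\item\label{N2} \emph{Lemma on the logarithmic derivative} \cite{Vitter}. For
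$0\neq h\in\cM$ and every multi-index $\alpha$,
\[
m(r,\partial^\alpha h/h)\lexc O\bigl(\log^+T(r,h)+\log r\bigr).
\]

\item\label{N3} We have $\log r=o(T(r))$. Indeed, this holds for every map that
is not rational, and a morphism from affine space to $A$ is constant.
\end{enumerate}
In particular $m(r,\partial^\alpha h/h)=S(r)$ whenever $T(r,h)\lexc O(T(r))$.

Let $v_1,\dots,v_n$ be a basis of the invariant vector fields on $A$. They are
regular on $\Ab$, because $A$ acts on $\Ab$. Let $\omega_1,\dots,\omega_n$ be the
dual $1$-forms, and define entire functions $\xi_{ij}$ by
$f^*\omega_j=\sum_i\xi_{ij}\,dz_i$. Put
\[
K=\{h\in\cM\mid T(r,h)=S(r)\}.
\]
This is a subfield of $\cM$ containing $\CC$.

\begin{lemma}\label{lem:K}
The field $K$ is closed under every $\partial_i$ and contains every $\xi_{ij}$.
\end{lemma}

\begin{proof}
The first claim follows from
$T(r,\partial_ih)\leq 2T(r,h)+m(r,\partial_ih/h)+O(1)$. Near any point of $\Ab$,
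the form $\omega_j$ is a combination, with bounded coefficients, of forms
$d\varphi/\varphi$, where the $\varphi$ are algebraic local coordinates adapted
to $\partial A$. By compactness there are finitely many nonzero
$\varphi_\lambda\in\CC(A)$ and a constant $C$ such that
\[
|\xi_{ij}|\leq C\sum_\lambda
\left|\frac{\partial_i(\varphi_\lambda\circ f)}{\varphi_\lambda\circ f}\right|
\]
almost everywhere. Hence $m(r,\xi_{ij})=S(r)$, and $\xi_{ij}$ has no poles.
\end{proof}

A subscript $K$ or $\cM$ denotes extension of scalars. For a nonempty affine open
set $U\subset\Ab$, the coordinate ring of $U_K$ is $K[U]=K\otimes_\CC\cO(U)$. We
regard its elements as functions
\[
P(z,x)=\sum_\lambda h_\lambda(z)\varphi_\lambda(x),\qquad
h_\lambda\in K,\quad\varphi_\lambda\in\cO(U).
\]
We fix such a finite expression for each $P$, call the $h_\lambda$ its
\emph{coefficients}, and put $P(f)=P(z,f(z))\in\cM$. Given finitely many such
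$P$, let $\Pi$ be the sum of the polar divisors of all their coefficients. Then
\begin{equation}\label{eq:poles}
N(r,\Pi)=S(r),\qquad\text{and}\qquad
\nu_E(P(f))\geq-\nu_E(\Pi)\ \text{ if } f(E)\cap U\neq\emptyset,
\end{equation}
since each $\varphi_\lambda\circ f$ is holomorphic on $f^{-1}(U)$.

By Lemma~\ref{lem:K}, the operators
\[
\delta_i=\partial_i+\sum_{j=1}^n\xi_{ij}v_j,\qquad 1\leq i\leq p,
\]
in which $\partial_i$ acts on $z$ and $v_j$ acts on $x$, are derivations of the
structure sheaves of $\Ab_K$ and $\Ab_\cM$. The chain rule gives
\begin{equation}\label{eq:chain}
(\delta_iP)(f)=\partial_i\bigl(P(f)\bigr).
\end{equation}
We call a closed subscheme of $\Ab_K$ \emph{invariant} if every $\delta_i$ maps
its ideal sheaf into itself.

Since $f$ is Zariski dense, it defines an embedding $f^*:\CC(A)\to\cM$. Thus $f$
is a point of $A(\cM)$ lying over the generic point of $A$. Let $\tau$ be the
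automorphism of $\Ab_\cM$ by which this point acts. On rational functions,
$(\tau^*P)(z,x)=P(z,f(z)\cdot x)$, so the chain rule also gives
\begin{equation}\label{eq:conj}
\partial_i\circ\tau^*=\tau^*\circ\delta_i .
\end{equation}
In particular, the $\delta_i$ commute.

\begin{lemma}\label{lem:translate}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y\subset\Ab_K$ is invariant, then $Y_\cM=\tau(V_\cM)$ for a closed
subscheme $V\subset\Ab$ defined over $\CC$.
\item If $V\subset\Ab$ is closed and nonempty, then the set $\tau(V_\cM)$ is not
contained in $\Db_\cM$.
\end{enumerate}
Consequently, $\Db_K$ contains no nonempty invariant subscheme.
\end{lemma}

\begin{proof}
(i) Let $U\subset\Ab$ be an affine open set, let $J\subset\cM\otimes\cO(U)$ be
the ideal of $\tau^{-1}(Y_\cM)$, and put $I=J\cap\cO(U)$. By \eqref{eq:conj},
$\partial_iJ\subset J$ for all $i$. We claim that $J=\cM\otimes I$.

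If not, choose a nonzero element $\sum_{\lambda=1}^m h_\lambda\varphi_\lambda$ of
the image of $J$ in $\cM\otimes(\cO(U)/I)$ with $m$ minimal. The
$\varphi_\lambda$ are then linearly independent over $\CC$, and we may assume
$h_1=1$. Applying $\partial_i$ gives a shorter element of the image, which must
be zero. So all $h_\lambda$ are constant. The element therefore comes from
$J\cap\cO(U)=I$ and is zero, a contradiction. This proves the claim. The equality
$J=\cM\otimes I$ determines $I$, so the ideals $I$ for the various $U$ glue and
define $V$.

(ii) Take $x\in V(\CC)$. By \eqref{eq:standing}, $\{a\in A\mid a\cdot x\in\Db\}$
is a proper closed subset of $A$, so it misses the generic point. Hence
$\tau(x)=f\cdot x\notin\Db_\cM$.
\end{proof}

Fix a finite cover $\cU$ of $\Ab$ by nonempty affine open sets $U$, on each of
which $H$ is trivialized and $\Db$ has an equation $s_U\in\cO(U)$. Put
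$g_U=s_U\circ f$.

\begin{proposition}\label{prop:finite}
We have $T_f(r,\Db)\leq N(r,f^*D)+S(r)$. Moreover, there are an integer
$\rho\geq1$ and an effective divisor $\Pi_0$ with $N(r,\Pi_0)=S(r)$ such that
\[
\nu_E(f^*D)\leq\rho+\nu_E(\Pi_0)\qquad\text{for every prime divisor }E.
\]
\end{proposition}

\begin{proof}
Consider the ideal of $K[U]$ generated by all the derivatives
$\delta^\alpha s_U$, $|\alpha|\geq0$. By Leibniz's rule, these ideals agree on
overlaps and define an invariant subscheme contained in $\Db_K$. It is empty by
Lemma~\ref{lem:translate}. So for some $\rho$ and all $U\in\cU$ we can write
$1=\sum_{|\alpha|\leq\rho}P_{U,\alpha}\,\delta^\alpha s_U$ with
$P_{U,\alpha}\in K[U]$. By \eqref{eq:chain},
\begin{equation}\label{eq:unit}
\frac1{g_U}=\sum_{|\alpha|\leq\rho}P_{U,\alpha}(f)\,
\frac{\partial^\alpha g_U}{g_U}.
\end{equation}
Let $h_1,\dots,h_m$ be the coefficients of all the $P_{U,\alpha}$, and let
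$\Pi_0$ be the sum of their polar divisors. Given $E$, choose $U$ meeting
$f(E)$. Then $\nu_E(g_U)=\nu_E(f^*D)$ and
$\nu_E(\partial^\alpha g_U/g_U)\geq-|\alpha|$, so the second assertion follows
from \eqref{eq:poles} and \eqref{eq:unit}.

Let $s$ be the canonical section of $\cO(\Db)$. Choose compact sets
$C_U\subset U$ that cover $\Ab$. Regular functions on $U$ are bounded on $C_U$,
and so is $|s_U|/\|s\|$. Applying \eqref{eq:unit} at $z$ with a set $U$ such that
$f(z)\in C_U$, we get, almost everywhere on $\CC^p$,
\[
\log\frac1{\|s\circ f\|}\leq\sum_{\lambda=1}^m\log^+|h_\lambda|
+\sum_{U\in\cU}\sum_{|\alpha|\leq\rho}
\log^+\left|\frac{\partial^\alpha g_U}{g_U}\right|+O(1).
\]
The mean of the right side over $\|z\|=r$ is $S(r)$. Now \ref{N1} gives the
first assertion.
\end{proof}

\section{The Auxiliary Section}\label{sec:aux}

Let $X\subset\Ab_K$ be the Zariski closure of $f$ over $K$. Its ideal in $K[U]$
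is the prime ideal
\[
\{P\in K[U]\mid P(f)=0\}.
\]
Thus $X$ is an integral projective $K$-scheme, and it is invariant by
\eqref{eq:chain}. It lies in neither $\Db_K$ nor $(\partial A)_K$, since $f$ is
Zariski dense. Put $b=\dim X$.

In this section, $Z\subset X$ is a closed subscheme with $\dim Z\leq b-2$, where
$\dim\emptyset=-\infty$, and $I_U\subset K[U]$ is its ideal. A section
$P\in K\otimes H^0(\Ab,H^d)=H^0(\Ab_K,H^d)$ is represented on $U\in\cU$ by an
element $P_U\in K[U]$. The functions $P_U(f)$ define a meromorphic section $P(f)$
of $f^*H^d$.

\begin{lemma}\label{lem:aux}
Let $\delta$ be one of the $\delta_i$, and let $k\geq1$ be an integer. For all
large $d$ there is $P\in K\otimes H^0(\Ab,H^d)$ such that $P(f)\not\equiv0$ and
\[
\delta^jP_U\in I_U\qquad(U\in\cU,\ 0\leq j<kd).
\]
\end{lemma}

\begin{proof}
Put $W_0=K\otimes H^0(\Ab,H^d)$. Let $W_l$ be the set of $P\in W_0$ such that
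$\delta^jP_U\in I_U$ for all $U$ and all $j<l$. If $P\in W_l$ and $u$ is a
regular function on an open subset of $U_K$, then Leibniz's rule gives
\[
\delta^l(uP_U)|_Z=(u\,\delta^lP_U)|_Z.
\]
Taking for $u$ the transition functions of $H^d$, we see that the
$(\delta^lP_U)|_Z$ glue to a section of $H^d$ on $Z$. Taking $u\in K$, we see by
induction on $l$ that $W_l$ is a $K$-subspace and that the resulting map
$W_l\to H^0(Z,H^d)$ is $K$-linear. Its kernel is $W_{l+1}$. The Hilbert
polynomial of $Z$ has degree at most $b-2$, so
\[
\codim_{W_0}W_{kd}\leq kd\cdot h^0(Z,H^d)=O(d^{\,b-1}).
\]
On the other hand, the sections with $P(f)\equiv0$ form the kernel of the
restriction map $W_0\to H^0(X,H^d)$, which is surjective for large $d$. This
kernel has codimension $h^0(X,H^d)\geq c\,d^{\,b}$ with $c>0$. For large $d$ it
therefore cannot contain $W_{kd}$.
\end{proof}

\begin{proposition}[GCD estimate]\label{prop:gcd}
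Let $R$ be a reduced effective divisor on $\CC^p$. Suppose that each $I_U$,
$U\in\cU$, is generated by elements $Q$ such that $\nu_E(Q(f))\geq1$ for every
component $E$ of $R$ with $f(E)\cap U\neq\emptyset$. Then, for every $\eps>0$,
\[
N(r,R)\lexc\eps T(r).
\]
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor, with reduced equation $w=0$ near a smooth point.
Some $\partial_iw$ is nonzero at that point. For this $i$ and $h\in\cM$, writing
$h=w^{\nu_E(h)}u$ shows that
\begin{equation}\label{eq:drop}
\nu_E(\partial_ih)=\nu_E(h)-1\qquad\text{if }0<\nu_E(h)<\infty.
\end{equation}
So we may write $R=R_1+\dots+R_p$, where every component of $R_i$ satisfies
\eqref{eq:drop} for the index $i$.

Fix $i$ and $k$, and take $d$ and $P$ from Lemma~\ref{lem:aux} with
$\delta=\delta_i$. Write $P=\sum_\lambda h_\lambda t_\lambda$ with
$h_\lambda\in K$ and $t_\lambda\in H^0(\Ab,H^d)$. Express each of the finitely
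many elements $\delta_i^jP_U$, $j<kd$, as a combination of the generators $Q$
with multipliers in $K[U]$. Let $\Pi$ be the sum of the polar divisors of the
$h_\lambda$ and of the coefficients of these multipliers. Then $N(r,\Pi)=S(r)$
and $\dv P(f)\geq-\Pi$.

Let $E$ be a component of $R_i$ that does not occur in $\Pi$, and choose $U$
meeting $f(E)$. By \eqref{eq:poles}, \eqref{eq:chain} and the hypothesis,
$\partial_i^j(P_U(f))$ vanishes along $E$ for $0\leq j<kd$. By \eqref{eq:drop},
this forces $\nu_E(P(f))\geq kd$. Therefore
\[
kd\,R_i\leq\dv P(f)+(kd+1)\Pi .
\]
Since $\log\|P(f)\|\leq\sum_\lambda\log^+|h_\lambda|+O(1)$, we obtain from
\ref{N1} that
\[
kd\,N(r,R_i)\leq d\,T(r)+S(r).
\]
Dividing by $kd$ and summing over $i$ gives $N(r,R)\leq(p/k)T(r)+S(r)$. It
remains to choose $k>p/\eps$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We shall apply Proposition~\ref{prop:gcd} to the \emph{tangency scheme}
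$Z\subset X$, which is cut out on $X\cap U_K$ by
\[
s_U=\delta_1s_U=\dots=\delta_ps_U=0 .
\]
These equations are compatible on overlaps by Leibniz's rule. We must check that
$Z$ has the required dimension. It is here that the reducedness of $D$ enters.

\begin{proposition}\label{prop:tangency}
The tangency scheme satisfies $\dim Z\leq b-2$.
\end{proposition}

\begin{proof}
Suppose not. Since $Z\subset X\cap\Db_K\subsetneq X$, the scheme $Z$ then
contains an irreducible component $Y$ of $X\cap\Db_K$ of dimension $b-1$. Give
$Y$ its reduced structure, and let $\eta$ be its generic point.

By Lemma~\ref{lem:translate}(i), $X_\cM=\tau(V_\cM)$ for a closed subscheme
$V\subset\Ab$. In characteristic zero a reduced scheme stays reduced under
extension of the ground field. Hence $X_\cM$ is reduced, and so is $V$.

\smallskip
\noindent\emph{Step 1: $\eta$ lies in $A_K$.}
Otherwise $Y$ is contained in $X\cap(\partial A)_K$, which has dimension at most
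$b-1$. An irreducible component of $Y_\cM$ is then an irreducible component of
\[
X_\cM\cap(\partial A)_\cM=\tau\bigl((V\cap\partial A)_\cM\bigr).
\]
As $\CC$ is algebraically closed, it has the form $\tau(V'_\cM)$ for an
irreducible component $V'$ of $V\cap\partial A$. But it lies in $\Db_\cM$,
contrary to Lemma~\ref{lem:translate}(ii).

\smallskip
\noindent\emph{Step 2: the scheme $X\cap D_K$ is reduced.}
Put $V^\circ=V\cap A$. Let $\Gamma\subset A\times V^\circ$ be the
scheme-theoretic inverse image of $D$ under addition. The automorphism
$(a,x)\mapsto(a+x,x)$ of $A\times V^\circ$ carries $\Gamma$ onto
$D\times V^\circ$, so $\Gamma$ is reduced. The generic fiber of the first
projection $\Gamma\to A$ is obtained by localization, so it is reduced too. It
stays reduced under the field extension $f^*:\CC(A)\to\cM$. The scheme so
obtained is $V^\circ_\cM\cap\tau^{-1}(D_\cM)$, which $\tau$ maps isomorphically
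onto $(X\cap D_K)_\cM$. Hence $X\cap D_K$ is reduced.

\smallskip
\noindent\emph{Step 3: $Y$ is invariant.}
Choose $U\in\cU$ with $\eta\in U_K$, and let $\mathfrak m$ be the maximal ideal
of $\cO_{\Ab_K,\eta}$. By Steps 1 and 2, the local ring of $X\cap\Db_K$ at
$\eta$ is a field. So $\mathfrak m$ is generated by $s_U$ and the ideal of $X$.
Each $\delta_i$ preserves the ideal of $X$, and $\delta_is_U\in\mathfrak m$
because $\eta\in Z$. Thus $\delta_i\mathfrak m\subset\mathfrak m$. On an open set
meeting $Y$, the ideal of $Y$ consists of the functions whose germ at $\eta$ lies
in $\mathfrak m$. Hence $Y$ is invariant.

\smallskip
Since $\emptyset\neq Y\subset\Db_K$, this contradicts Lemma~\ref{lem:translate}.
\end{proof}

\begin{theorem}\label{thm:general}
Under the assumption \eqref{eq:standing}, for every $\eps>0$,
\[
T_f(r,\Db)\lexc N_f^{[1]}(r,D)+\eps T_f(r,H).
\]
\end{theorem}

\begin{proof}
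Let $R$ be the sum of the prime divisors $E$ with $\nu_E(f^*D)\geq2$.
Proposition~\ref{prop:finite} gives
$f^*D\leq(f^*D)_{\mathrm{red}}+\rho R+\Pi_0$, and hence
\[
T_f(r,\Db)\leq N_f^{[1]}(r,D)+\rho N(r,R)+S(r).
\]
The ideal of the tangency scheme in $K[U]$ is generated by the ideal of $X$, by
$s_U$, and by the $\delta_is_U$. The values of these generators at $f$ are $0$,
$g_U$ and $\partial_ig_U$. All of them vanish along every component $E$ of $R$
with $f(E)\cap U\neq\emptyset$. By Propositions~\ref{prop:tangency}
and~\ref{prop:gcd}, $N(r,R)\lexc(\eps/2\rho)\,T(r)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to choose the compactification. We use the following geometric fact,
in which no holomorphic map is involved
\cite[Propositions~3.9 and~3.10]{NWY2008}. If a reduced divisor on a semi-abelian
variety has finite stabilizer, then any smooth equivariant compactification has a
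smooth equivariant blow-up in which the closure of the divisor is big and
contains no orbit.

We may assume $D\neq0$. Let $\St^0(D)$ be the identity component of the
stabilizer of $D$, and let $q:A\to A'=A/\St^0(D)$ be the quotient map. Then
$\dim A'\geq1$, and $D=q^*D'$ for a reduced divisor $D'$ with finite stabilizer.
Apply the fact above to a smooth projective equivariant compactification of
$A'$. We get $\overline{A'}$ such that $(\overline{A'},\overline{D'})$ satisfies
\eqref{eq:standing} and $\overline{D'}$ is big.

Let $\Ab_0$ be any equivariant compactification of $A$. Let $\Ab$ be an
equivariant resolution of the closure of the graph of $q$ in
$\Ab_0\times\overline{A'}$. It does not depend on $f$, it dominates $\Ab_0$, and
$q$ extends to an equivariant morphism $\bar q:\Ab\to\overline{A'}$. Since
$\bar q$ maps orbits onto orbits, $\bar q^*\overline{D'}$ contains no $A$-orbit,
and in particular no component of $\partial A$. Hence
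$\bar q^*\overline{D'}=\Db$. The map $f'=q\circ f$ has Zariski-dense image, and
\[
T_f(r,\Db)=T_{f'}(r,\overline{D'})+O(1),\qquad f^*D=f'^*D'.
\]
Let $H'$ be ample on $\overline{A'}$. Since $\overline{D'}$ is big,
$T_{f'}(r,H')=O(T_f(r,\Db))$ by \ref{N1}. Theorem~\ref{thm:general}, applied to
$f'$ and $D'$, now gives Theorem~\ref{thm:main}.
\end{proof}

Applied to the same $f'$ and $D'$, Proposition~\ref{prop:finite} gives
Theorem~\ref{thm:A}.

\end{document}
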